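# Yaglom's law and the breakdown of Kolmogorov scaling in two-dimensional electron-magnetohydrodynamic turbulence

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Kolmogorov-type law of two-dimensional EMHD turbulence is reduced from six structure functions to one, with explicit error bounds and without homogeneity or isotropy. If an inertial range exists, the in-plane flow dissipates no energy in the inviscid limit. Below the electron inertial length $d_e$ the whole flux then obeys a Yaglom law for the out-of-plane velocity. Kolmogorov scaling is proved to be incompatible with a finite limiting dissipation, and self-similar exponents are bounded by those of Bolgiano.

---

Exact relations for third-order structure functions, such as those of Kolmogorov [1] and Yaglom [2], measure the flux of a conserved quantity toward small scales. When several fields share the energy, such a relation constrains only a sum of terms and does not tell which field carries the cascade.

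Two-dimensional electron-magnetohydrodynamics (EMHD) is a case in point. Decaying simulations show a direct cascade with a spectrum close to $k^{-5/3}$ for $kd_e\gg1$ [3]. Assuming homogeneity, isotropy and a constant flux $\bar\varepsilon$, Celani, Prandi and Boffetta [4] obtained

$$-\tfrac23 d_e^2S_3-\tfrac12 d_e^2V_3+\tfrac12(T_3-U_3+W_3)-\tfrac14X_3\simeq\bar\varepsilon\,\ell .\tag{1}$$

Here $S_3=\langle\delta v_\parallel^3\rangle$ and $V_3=\langle\delta v_\parallel\delta v_3^2\rangle$, while $T_3,U_3,W_3,X_3$ are components of $\langle\delta v_i\,\delta B_j\,\delta B_k\rangle$. From self-similarity they inferred $\delta v\propto\ell^{1/3}$ for $\ell\ll d_e$. Later work examined intermittency [5], derived three-dimensional laws with electron inertia [6,7], and proved local laws for the model without inertia [8]. None of these laws identifies the component that carries the flux.

This Letter proves that (1) splits: below $d_e$ the term $V_3$ carries the entire flux and the other five are negligible separately. This follows from a law for a single structure function, valid on both sides of $d_e$. It is also proved that the dissipation vanishes with the viscosity under the scaling $\delta v\propto\ell^{1/3}$, and even for a range of smaller exponents. The usual Onsager argument stops at $1/3$ [9], and suitably forced Navier–Stokes flows of the same geometry dissipate anomalously at exponents arbitrarily close to it [10].

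Two ideas are borrowed. One is that the enstrophy balance restricts two-dimensional inviscid limits [11]. In particular, De Rosa and Park [12] showed that Navier–Stokes dissipation vanishes exactly when the second-order structure function vanishes at the scale $\sqrt\nu$. The other is to derive flux laws from averaged Kármán–Howarth–Monin identities with controlled remainders [13].

In the units of [4] the equations are

$$d_e^2(\partial_t{\bf v}+{\bf v}\cdot\nabla{\bf v})=-\nabla p-{\bf E}-{\bf v}\times{\bf B}-\nu(-\Delta)^q{\bf v},\tag{2}$$

with ${\bf v}=-\nabla\times{\bf B}$ and $\partial_t{\bf B}=-\nabla\times{\bf E}$. We take $d_e>0$, an integer $q\ge1$ and $0<\nu\le1$. The fields depend on $x_1,x_2$ only, are $2\pi$-periodic and have zero mean. The initial data are smooth and independent of $\nu$, and the solutions stay smooth by the usual two-dimensional energy estimates.

Write ${\bf B}=(\partial_2\psi,-\partial_1\psi,b)$ and ${\bf v}=({\bf u},w)$, so that ${\bf u}=(-\partial_2b,\partial_1b)$ and $w=\Delta\psi$. With $F=\psi-d_e^2w$ and a redefined pressure, (2) becomes

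$$\partial_tF+{\bf u}\cdot\nabla F=\nu(-\Delta)^qw,\tag{3}$$

$$\partial_t\big[d_e^2+(-\Delta)^{-1}\big]{\bf u}+d_e^2\,{\bf u}\cdot\nabla{\bf u}=-\nabla p-w\nabla\psi-\nu(-\Delta)^q{\bf u}.\tag{4}$$

At small scales these resemble the Boussinesq equations, with $w$ as the temperature and $\nabla\psi$ as gravity.

Brackets denote space averages, and $\|f\|^2=\langle|f|^2\rangle=\sum_{\bf k}|f_{\bf k}|^2$. Structure functions of the scalar separation $\ell\le1$ are also averaged over directions. The energy $E=\frac12\langle{\bf B}^2+d_e^2{\bf v}^2\rangle$ decays at the rate $\varepsilon=\varepsilon_u+\varepsilon_w$, where

$$\varepsilon_u=\nu\sum k^{2q}|{\bf u}_{\bf k}|^2,\qquad \varepsilon_w=\sum D_{\bf k},\qquad D_{\bf k}=\nu k^{2q}|w_{\bf k}|^2 .$$

The part of the energy associated with $\psi$ is $E_\psi=\sum e_{\bf k}$, with $e_{\bf k}=\frac12(d_e^2+k^{-2})|w_{\bf k}|^2$.

Time averages are $\bar f=\int_0^T\theta^2f\,dt$, where $\theta\ge0$ is a fixed $C^1$ function with $\theta(0)=\theta(T)=0$ and $\int\theta^2dt=1$. We use throughout a bound on the in-plane magnetic field,

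$$|\nabla\psi|\le M\quad\text{on }[0,T],\text{ uniformly in }\nu .\tag{5}$$

For ordinary viscosity, $q=1$, this is automatic. The right side of (3) then equals $\kappa(\Delta F-w)$, with $\kappa=\nu/d_e^2$. Since $\psi=(1-d_e^2\Delta)^{-1}F$ is an average of $F$, we have $\|w\|_\infty\le2\|F\|_\infty/d_e^2$. The maximum principle gives $\|F\|_\infty\le e^{2\nu t/d_e^4}\|F(0)\|_\infty$, so $w$ and $\nabla\psi=\nabla\Delta^{-1}w$ are bounded.

For $q>1$, (5) is an assumption. It holds whenever the spectrum of $w$ lies uniformly below a power law steeper than $k^{-1}$. Constants $C,c>0$ may depend on $d_e$, $q$, $\theta$, $T$, $M$ and the initial data, but never on $\nu$ or on the scale considered.

The content of a field $f$ at scales below $\ell$ is measured by

$$m_f^2=\sum\min(1,k^2\ell^2)|f_{\bf k}|^2,\qquad s_f(\ell)=\int_0^Tm_f^2\,dt,\qquad s=d_e^2s_v+s_B .$$

The direction average of $\langle|\delta f|^2\rangle$ is $2\sum[1-J_0(k\ell)]|f_{\bf k}|^2\ge c\,m_f^2$, and in every direction $\langle|\delta f|^2\rangle\le4m_f^2$. We say that scales $\ell(\nu)\to0$ lie in the inertial range if

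$$\rho(\ell)\equiv(1+\nu\ell^{-2q})\,s(\ell)\to0\qquad\text{as }\nu\to0 .\tag{6}$$

The constant-flux hypothesis of [4] implies that such scales exist. Let $\Pi(K)$ be the energy flux through the wavenumber $K$ and $E_>$ the energy beyond it. Then $\dot E_>=\Pi-\varepsilon+O(\nu K^{2q})$, so

$$\int_0^TE_>\,dt=TE_>(0)+\int_0^T(T-t)(\Pi-\varepsilon)\,dt+O(\nu K^{2q}).$$

Suppose that the last integral tends to zero for some $K(\nu)\to\infty$ with $\nu K^{2q}\to0$. Since $s(\ell)\le C(K^2\ell^2+\int E_>dt)$, condition (6) then holds for $\ell_\nu\le\ell\ll1/K$, where $\ell_\nu=\nu^{1/2q}$.

We first estimate the in-plane dissipation. The vorticity $\omega=\Delta b$ obeys

$$\partial_t(d_e^2\omega-b)+d_e^2\,{\bf u}\cdot\nabla\omega=-{\bf B}\cdot\nabla w-\nu(-\Delta)^q\omega .\tag{7}$$

With $\Omega=\|\omega\|$ and $P=\|(-\Delta)^{q/2}\omega\|$, this gives

$$\tfrac12\partial_t\big(d_e^2\Omega^2+\|{\bf u}\|^2\big)+\nu P^2=-\langle\omega\,{\bf B}\cdot\nabla w\rangle .\tag{8}$$

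Fix any $K\ge1$, evaluate $m_u$ and $m_w$ at $\ell=1/K$, and split the Fourier sums at $k=K$. One finds

$$\Omega^2\le K^2m_u^2+K^{-2q}P^2,\qquad \Omega^2\le K^2m_u^2+K^{1-q}m_uP,\qquad \|\nabla\omega\|\le K^2m_u+K^{1-q}P,\tag{9}$$

where the second bound uses the Schwarz inequality for $k>K$.

Split $w=w_<+w_>$ in the same way, so that $\|\nabla w_<\|\le Km_w$ and $\|w_>\|\le m_w$. In the term containing $w_>$, move the derivative onto $\omega$ using $\nabla\cdot{\bf B}=0$. Then

$$|\langle\omega\,{\bf B}\cdot\nabla w\rangle|\le Mm_w\big(K\Omega+\|\nabla\omega\|\big)\le2Mm_w\big(K^2m_u+K^{1-q}P\big).$$

Now multiply (8) by $\theta^2$ and integrate by parts in time. As $\|{\bf u}\|\le\Omega$, the time derivative contributes at most $C\int\theta\,\Omega^2dt$, to which we apply the second bound in (9). Thus

$$\nu\overline{P^2}\le C\int_0^T(m_u+m_w)\big(K^2m_u+K^{1-q}\theta P\big)\,dt .$$

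The Schwarz and Young inequalities yield, with $s$ and $s_u$ evaluated at $1/K$,

$$\nu\overline{P^2}\le CK^2\Big[\sqrt{s\,s_u}+\frac{s}{\nu K^{2q}}\Big].\tag{10}$$

The same splitting gives $\varepsilon_u\le\nu K^{2q}m_u^2+\nu K^{-2}P^2$. Choosing $K=1/\ell_\nu$, we obtain

$$\bar\varepsilon_u\le C\,s(\ell_\nu)\le C\rho(\ell)\qquad\text{for every }\ell\le1 .\tag{11}$$

The last step uses $s(\ell_\nu)\le\max(1,\ell_\nu^2/\ell^2)\,s(\ell)$. Hence the existence of an inertial range forces $\bar\varepsilon_u\to0$.

The remaining dissipation is measured by

$$Y(\ell)=\langle\delta v_\parallel(\delta F)^2\rangle .$$

For increments across a vector ${\bf r}$, Eq. (3) gives

$$\partial_t\langle\delta F^2\rangle+\nabla_{\bf r}\cdot\langle\delta{\bf u}\,\delta F^2\rangle=2\nu\langle\delta F\,(-\Delta)^q\delta w\rangle .$$

Insert $F_{\bf k}=-(d_e^2+k^{-2})w_{\bf k}$ and average over the disc $|{\bf r}|<\ell$. The divergence becomes $2Y/\ell$, and $\cos{\bf k}\cdot{\bf r}$ becomes $\phi(k\ell)$, where $\phi(x)=2J_1(x)/x$. The result is the identity

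$$Y(\ell)=-2\ell\sum g_{\bf k}\,(\dot e_{\bf k}+D_{\bf k}),\qquad g_{\bf k}=(d_e^2+k^{-2})\,[1-\phi(k\ell)] .\tag{12}$$

We have $\phi=1-x^2/8+O(x^4)$ at small $x$ and $\phi=O(x^{-3/2})$ at large $x$. Therefore, with an absolute constant $C_0$,

$$|g_{\bf k}-d_e^2|\le C_0(d_e^2+\ell^2)\min\Big(1,\frac1{k\ell}\Big),\qquad \Big|g_{\bf k}-\frac{\ell^2}8\Big|\le C_0(d_e^2+\ell^2)\min(1,k^2\ell^2).$$

Use the first bound on $D_{\bf k}$. Use the second on $\dot e_{\bf k}$, after moving the time derivative onto $\theta^2$. This gives

$$\Big|\bar Y+2d_e^2\bar\varepsilon\,\ell+\tfrac14\overline{\dot E_\psi}\,\ell^3\Big|\le C_\theta\,\ell\,(d_e^2+\ell^2)\,[s(\ell)+{\cal D}(\ell)]+2d_e^2\,\ell\,\bar\varepsilon_u ,\tag{13}$$

where ${\cal D}(\ell)=\sum\min(1,1/k\ell)\,\bar D_{\bf k}$ and $C_\theta$ depends on $\theta$ alone.

Splitting at $k\ell=R$ shows that ${\cal D}\le CR^{2q}\nu\ell^{-2q}s(\ell)+\bar\varepsilon/R$ for every $R\ge1$. Since $\bar\varepsilon\le C$, ${\cal D}$ tends to zero with $\nu$, both in the inertial range and at any fixed $\ell$. Together with (11), this proves the law

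$$\boxed{\ \overline{\langle\delta v_\parallel(\delta F)^2\rangle}\simeq-2d_e^2\,\bar\varepsilon\,\ell-\tfrac14\overline{\dot E_\psi}\,\ell^3\ }\tag{14}$$

whenever an inertial range exists. Its error in the inviscid limit is at most $C_\theta\ell(d_e^2+\ell^2)s(\ell)$, whatever the ratio $\ell/d_e$. If $E_\psi$ is decaying, the right side changes sign at $\ell^2=8d_e^2\bar\varepsilon/|\overline{\dot E_\psi}|$, a prediction that can be tested numerically.

We can now evaluate each term of (1). Since $|\delta\psi|\le M\ell$,

$$|\bar Y-d_e^4\bar V_3|\le C\ell\,(\ell\sqrt s+s).$$

By Ladyzhenskaya's inequality $\|f\|_4^2\le C\|f\|\,\|\nabla f\|$, each of the four magnetic terms is bounded by

$$\|\delta{\bf v}\|\,\|\delta{\bf B}\|_4^2\le C\ell\,\|{\bf v}\|\,\|\delta{\bf v}\|^2,$$

whose time average is at most $C\ell s$. To treat $S_3$, we use the consequence of (4),

$$\partial_t\langle d_e^2|\delta{\bf u}|^2+\delta b^2\rangle+d_e^2\nabla_{\bf r}\cdot\langle\delta{\bf u}\,|\delta{\bf u}|^2\rangle=-2\langle\delta{\bf u}\cdot\delta(w\nabla\psi)\rangle-2\nu\langle\delta{\bf u}\cdot(-\Delta)^q\delta{\bf u}\rangle .$$

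The right side is at most $4M\|w\|\,\|\delta{\bf u}\|+8\varepsilon_u$ in modulus. Averaging over the disc and in time, we find that $\Sigma=\langle\delta v_\parallel|\delta{\bf u}|^2\rangle$ satisfies $|\bar\Sigma|\le C\ell(\sqrt s+\bar\varepsilon_u)$.

For homogeneous, isotropic, solenoidal planar fields one has $\partial_\ell(\ell^3S_3)=3\ell^2\Sigma$ [14]. This identity applies to our averages, because a periodic field becomes homogeneous and isotropic when it is randomly translated, rotated and reflected. As $s$ increases with $\ell$, $\bar S_3$ obeys a bound of the same form as $\bar\Sigma$. Finally $|\overline{\dot E_\psi}|\le C$, so the cubic term of (14) is negligible as $\ell\to0$. Throughout the inertial range (6) we therefore have

$$\boxed{\ d_e^2\,\bar V_3=-2\bar\varepsilon\,\ell+o(\ell),\qquad \bar S_3,\ \bar T_3,\ \bar U_3,\ \bar W_3,\ \bar X_3=o(\ell)\ }\tag{15}$$

Relation (1) is recovered by summing these six statements. They hold for individual solutions, and the only hypotheses are (5) and (6).

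The same hypotheses limit the decay itself. Consider

$$G=E-\frac{\langle F^2\rangle}{2d_e^2}=\frac12\big\langle b^2+d_e^2{\bf u}^2-|\nabla\psi|^2-d_e^{-2}\psi^2\big\rangle .$$

From (3), $\dot G=-\varepsilon_u+d_e^{-2}\sum k^{-2}D_{\bf k}$, and the sum is at most $\ell_\nu^2(\|w\|^2+\varepsilon_w)$. By (11), $G(t_2)-G(t_1)\to0$ for all $0<t_1<t_2<T$. Thus $G$ is conserved in the inviscid limit even if $E$ and $\langle F^2\rangle$ are not. Since $k\ge1$, we also have $E\ge\max(G,-d_e^2G)$, so the cascade cannot exhaust the energy unless $G=0$.

We turn to scaling. Suppose that for all $\ell\le1$, uniformly in $\nu$,

$$\int_0^T\langle|\delta{\bf u}|^2\rangle\,dt\le C\ell^{2\sigma},\qquad\int_0^T\langle\delta w^2\rangle\,dt\le C\ell^{2\beta},\qquad\int_0^T\langle\delta w^4\rangle\,dt\le C\ell^{\zeta},\tag{16}$$

with $0<\sigma,\beta<1$ and $0<\zeta\le4\beta$. Only upper bounds are required, so a viscous cutoff is allowed. Self-similarity corresponds to $\zeta=4\beta$.

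In (12) all the $g_{\bf k}$ are positive, and $g_{\bf k}\ge c$ for $k\ell\ge1$. Moreover $\sum g_{\bf k}e_{\bf k}\le Cm_w^2$, and the modes with $k\ell<1$ dissipate at a rate of at most $\nu\ell^{-2q}m_w^2$. Averaging (12) in time gives

$$\bar\varepsilon_w\le C\big[\,|\bar Y|/\ell+(1+\nu\ell^{-2q})\,s_w(\ell)\big].\tag{17}$$

Let $h=\min(\sigma,\beta)$. Then $s_u\le C\ell^{2\sigma}$, $s_w\le C\ell^{2\beta}$ and $s\le C\ell^{2h}$. Choose

$$K=\nu^{-1/(2q+h-\sigma)} .$$

Both terms in (10) are then at most $CK^{2-h-\sigma}$, and the first bound in (9) gives

$$\overline{\Omega^2}\le CK^{2-2\sigma}.\tag{18}$$

For $\sigma=\beta=1/3$ and $q=1$ this reads $\overline{\Omega^2}\le C\nu^{-2/3}$, far below the Kolmogorov value $\nu^{-1}$.

Next, $|Y|\le\ell\,\Omega\,\langle\delta F^4\rangle^{1/2}$ and $|\delta F|\le M\ell+d_e^2|\delta w|$, so $|\bar Y|\le CK^{1-\sigma}\ell^{1+\zeta/2}$. Combining this with (11) and (17), we obtain for every $\ell\le1$

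$$\bar\varepsilon\le C\big[K^{1-\sigma}\ell^{\zeta/2}+\nu\ell^{2\beta-2q}+\nu^{h/q}\big].\tag{19}$$

For $\zeta=4\beta$ the first two terms balance at $\ell^{2q}=\nu K^{\sigma-1}$. When $\beta\le\sigma$ they dominate the third, and

$$\boxed{\ \bar\varepsilon\le C\nu^\gamma,\qquad\gamma=\frac{q(\sigma+2\beta-1)+\beta(1+\beta-2\sigma)}{q\,(2q+\beta-\sigma)}\ }\tag{20}$$

Kolmogorov scaling, $\sigma=\beta=1/3$ and $\zeta=4/3$, therefore implies

$$\bar\varepsilon\le C\,\nu^{1/(9q^2)}\to0 .\tag{21}$$

The self-similar scaling proposed in [4] and a finite limiting flux are thus mutually exclusive. This does not conflict with the simulations reported there. They used $q=4$, for which the exponent in (21) is $1/144$, too small to be seen over one decade of viscosity.

More generally, for a common exponent $\sigma=\beta$ the dissipation vanishes as soon as $q(3\beta-1)+\beta(1-\beta)>0$. The threshold is below $1/3$ for every $q$. It equals $2-\sqrt3\simeq0.268$ for $q=1$ and $(13-\sqrt{153})/2\simeq0.315$ for $q=4$.

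The two components may also scale differently. Self-similar increments for which $V_3$ has its dimensional size satisfy $\sigma+2\beta=1$, by (15). On this line the numerator in (20) equals $\beta(5\beta-1)$. For the part of the line with $\beta>\sigma$, (19) gives $\bar\varepsilon\le C(\nu^{\beta^2/q^2}+\nu^{\sigma/q})\to0$. For every $q$, a self-similar cascade with finite flux therefore requires

$$\beta\le\tfrac15,\qquad\sigma\ge\tfrac35 .\tag{22}$$

Its out-of-plane spectrum is no steeper than $k^{-7/5}$, and its in-plane spectrum is at least as steep as $k^{-11/5}$. The limiting values are the exponents of Bolgiano and Obukhov [15], familiar from the phenomenology and simulation of two-dimensional convection and stratified turbulence [16]. Here they arise as rigorous bounds.

A $k^{-5/3}$ spectrum could survive only through intermittency, and (19) says how much is needed. Set $\sigma=\beta=1/3$ and $\ell=\nu^a$, with $a$ slightly below $3/(6q-2)$. All three terms then vanish unless

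$$\zeta\le\frac43-\frac4{9q},\tag{23}$$

that is, $\zeta\le8/9$ for ordinary viscosity.

For $q=1$ no amount of intermittency permits a spectrum steeper than $k^{-5/3}$. To see this, put $Z=d_e^2\omega-b$. Since ${\bf u}\cdot\nabla b=0$, Eq. (7) becomes

$$\partial_tZ+{\bf u}\cdot\nabla Z=-\nabla\cdot(w{\bf B})+\kappa(\Delta Z+\omega).$$

Here $w$ and the in-plane part of ${\bf B}$ are bounded, and $\|\omega\|_p\le2\|Z\|_p/d_e^2$. Multiply by $Z^{p-1}$ with $p$ even, integrate by parts, and absorb $\nabla Z$ in the diffusion term. This gives $\partial_t\|Z\|_p^2\le C_p(\nu^{-1}+\nu\|Z\|_p^2)$. By the Calderón–Zygmund inequality, $\|\nabla{\bf u}\|_p\le C_p\nu^{-1/2}$.

Since $F$ is bounded, Hölder's inequality now gives

$$|Y|\le C_p\,\ell\,\nu^{-1/2}\langle\delta F^2\rangle^{1-1/p}.$$

Assume only the two second-order bounds in (16), with $\sigma=\beta$. Then (11) and (17), with $\ell=\nu^{3/4}$, yield

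$$\bar\varepsilon\le C_p\,\nu^{[3\beta(1-1/p)-1]/2}.\tag{24}$$

For any $\beta>1/3$ this tends to zero once $p$ is large enough.

In summary, the small-scale energy cascade of two-dimensional EMHD is the cascade of the advected scalar $F$. It obeys the laws (14) and (15), and it cannot follow self-similar Kolmogorov scaling. These results concern the limit $\nu\to0$ at fixed $d_e$ and do not restrict the $k^{-7/3}$ range at $kd_e\ll1$. As in [4], it is not proved that the limiting dissipation is positive. Nor is it proved that the bounds (22) are attained. Simulations that record the spectra and dissipation rates of ${\bf u}$ and $w$ separately could address both questions.
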